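\documentclass[onecolumn,a4paper,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newcommand{\snr}{\mathsf{snr}}
\newcommand{\Dof}{\mathsf{DoF}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\hb}{\bar h}
\newcommand{\Ib}{\bar I}
\newcommand{\rd}{\mathsf d}
\newcommand{\eff}{\operatorname{eff}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Characterizing the Gap to $K/2$ Degrees of Freedom\\ through Diophantine Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stotz and B\"olcskei gave an explicit condition under which a constant $K$-user interference channel has $K/2$ degrees of freedom. We replace it by explicit upper and lower bounds on the gap between $\frac K4\log\snr$ and the sum-capacity, valid for every fully connected real channel matrix and at every SNR. If the normalized cross gains are algebraic, and also for almost all cross gains, the bounds agree up to constants for every choice of the direct gains, with no outage set. We also identify all channels with bounded gap: the normalized cross gains must generate a number field, and no normalized direct gain may lie in this field or be a Liouville number relative to it. A single transcendental normalized cross gain forces a gap of order at least $\sqrt{\log\snr}$ along a sequence of SNRs, and this order is best possible. Finally, we show that our formula for the order of the gap does not extend to all cross gains.
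\end{abstract}

\section{Introduction}

A fully connected $K$-user single-antenna interference channel (IC) has at most $K/2$ degrees of freedom (DoF) \cite{HMN05}. Interference alignment attains this bound in time-varying channels \cite{CJ08} and for almost all constant channel matrices \cite{MGMK14,WSV15}, but not for rational ones \cite{EO09}. Stotz and B\"olcskei \cite[Thm.~1]{SB15} made the almost-all statement explicit. They proved that $K/2$ DoF are achieved if, for each $i$, the monomials in the off-diagonal gains and their products with $h_{ii}$ are linearly independent over $\mathbb Q$. Following them, we call this Condition~$(*)$. G\"ul et al.\ \cite{GSJBS} weakened it to the requirement that, after some scaling of rows and columns, no direct gain be a quotient of integer polynomials in the cross gains. They showed this to be necessary for almost all matrices.

These results say nothing about the $o(\log\snr)$ term in the sum-capacity. Constant-gap approximations were obtained by Niesen and Maddah-Ali for the X-channel \cite{NM13} and by Ordentlich, Erez, and Nazer for the symmetric $K$-user IC \cite{OEN14}. Both exclude an outage set of gains which changes with the SNR. They therefore leave open how far a \emph{given} channel stays from $\frac K4\log\snr$.

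\paragraph*{Contributions}
Our first main result bounds this gap from both sides, for every fully connected matrix and every SNR. The lower bound is a quantity $\Phi$ that measures how well the direct gains are approximated by rational expressions in the cross gains. The upper bound is $\Phi$ plus a term $\Lambda$ that involves the cross gains only. The sufficient conditions of \cite{SB15,GSJBS} follow for fully connected channels. We then show that $\Lambda$ can be dropped for all algebraic and for almost all cross gains, whatever the direct gains are. Our second main result determines, among all fully connected matrices, those with gap $O((\log\snr)^\alpha)$, for each $0\le\alpha<1/2$. One would like $\Phi$ to give the order of the gap for every matrix. We prove that it does not. For a null set of cross gains the exact order thus remains open.

Our measure of complexity is essentially Tao's rational complexity \cite{Tao25}. Li \cite{Li26} proved Tao's conjecture that it governs sum-difference exponents. His work concerns exact sumsets of rationals, and contains the counterpart for sets of our Proposition~\ref{prop:dilate} as well as the doubling argument that opens the proof of Lemma~\ref{lem:const}. The square root in our threshold parallels the one for sums of transcendental dilates \cite{CL22}. Other borrowed ideas are credited where they are used.

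\paragraph*{Notation}
Logarithms are to base $2$, $x^+=\max\{x,0\}$, and
\[ v(x):=\log(1/|x|),\qquad v(0):=\infty . \]
We write $H$ for entropy, $h$ for differential entropy, and $H_u(X):=H(\lfloor 2^uX\rfloor)$, with the floor taken coordinatewise. A prime on a random variable denotes an independent copy. For a polynomial $P$, $\|P\|_1$ is the sum of the absolute values of its coefficients. The positive constants $c,C$ may change from line to line.

\paragraph*{Outline of the paper}
Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:prep} collects entropy inequalities. Section~\ref{sec:corner} develops the three tools behind Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:proof}. Theorems~\ref{thm:order} and~\ref{thm:bounded} are proved in Section~\ref{sec:arith}. Section~\ref{sec:not} shows that $\Lambda$ cannot always be dropped.

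\section{System model}\label{sec:model}

We use the model of \cite{SB15} with $K\ge3$ users:
\[ Y_i=\sqrt{\snr}\sum_{j=1}^K h_{ij}X_j+Z_i,\qquad i=1,\dots,K. \]
The matrix $\mathbf H=(h_{ij})\in\mathbb R^{K\times K}$ is constant and known to all terminals. Codewords have average power at most $1$. The noise is i.i.d.\ and absolutely continuous, with $h(Z_i)>-\infty$ and $H(\lfloor Z_i\rfloor)<\infty$. The channel is fully connected, and we fix $\Gamma$ with $\Gamma^{-1}\le|h_{ij}|\le\Gamma$ for all $i,j$. Unless stated otherwise, constants depend only on $K$, $\Gamma$, and the noise distribution. Let $\overline C$ be the sum-capacity and put
\[ L:=\tfrac12\log\snr,\qquad \Delta(L):=\frac{KL}2-\overline C(\mathbf H;\snr). \]
We assume $L\ge1$. In this notation, $\Dof(\mathbf H)=K/2-\liminf_{L\to\infty}\Delta(L)/L$.

\section{Explicit bounds on the gap to $K/2$ DoF}\label{sec:main}

Scaling rows and columns turns $\mathbf H$ into the \emph{normalized} matrix $\mathbf G$ with $g_{1j}=g_{j1}=1$ for $j\ge2$ and
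\[ g_{11}=\frac{h_{11}h_{23}}{h_{13}h_{21}},\qquad g_{ij}=\frac{h_{ij}h_{13}h_{21}}{h_{i1}h_{1j}h_{23}}\quad(i,j\ge2). \]
In particular $g_{23}=1$. Let $\mathbf t=(t_1,\dots,t_s)$ list the remaining $s=K^2-3K+1$ off-diagonal entries, and let $\mathbb F:=\mathbb Q(\mathbf t)$. For integers $D\ge1$ set
\[ \A_D:=\{P(\mathbf t):P\in\mathbb Z[x_1,\dots,x_s],\ \deg P\le D,\ \|P\|_1\le2^D\}. \]
Then $\A_D\A_{D'}\subseteq\A_{D+D'}$ and $\A_D\pm\A_D\subseteq\A_{D+1}$. Define
\begin{align}
\Phi(L)&:=1+\sup\frac1D\Big[\min\Big\{L,\,v\Big(g_{ii}-\frac pq\Big)\Big\}-\frac L2-v(q)^+\Big]^+,\label{eq:Phi}\\
\Lambda(L)&:=1+\sup\frac1D\min\{L,\,v(q)^+\},\label{eq:Lambda}
\end{align}
where the suprema are over all users $i$, all $D\ge1$, and all $p,q\in\A_D$ with $q\ne0$.

\begin{theorem}\label{thm:main}
For every fully connected $\mathbf H$ and every $L\ge1$,
\[ c\,\Phi(L)-C\;\le\;\Delta(L)\;\le\;C\big(\Phi(L)+\Lambda(L)\big). \]
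\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:proof}.\end{IEEEproof}

Roughly, an approximation of complexity $D$ to a direct gain does no harm until it is accurate to $L/2$ bits. Each further bit of accuracy, up to $L$ bits, costs on the order of $1/D$ bits of capacity.

Let us see how Theorem~\ref{thm:main} contains \cite[Thm.~1]{SB15}. Terms with $D>D_1$ contribute at most $L/D_1$ to \eqref{eq:Phi} and \eqref{eq:Lambda}, and there are finitely many other terms. Hence $\Lambda(L)=o(L)$ always, and $\Phi(L)=o(L)$ if no $g_{ii}$ lies in $\mathbb F$. If some $g_{ii}$ lies in $\mathbb F$, then $\Phi(L)$ grows linearly. So $\Dof(\mathbf H)=K/2$ exactly when no $g_{ii}$ lies in $\mathbb F$. Condition~$(*)$ implies this, since it prevents $h_{ii}$ from lying in the field generated by the off-diagonal entries of $\mathbf H$.

\begin{definition}
Let $r$ be the transcendence degree of $\mathbb F$. We say that $\mathbf t$ has \emph{minimal type} if there is a $C_{\mathbf t}$ with $v(q)\le C_{\mathbf t}D^{r+1}$ for all $D$ and all nonzero $q\in\A_D$.
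\end{definition}

Every algebraic $\mathbf t$ has minimal type. This is Liouville's inequality: clear denominators and take the norm. Almost every $\mathbf t$ has minimal type as well. Indeed, Mikhailov \cite{Mik07} proved that for almost all $\boldsymbol\xi\in\mathbb R^s$ there is a $C$ with $v(P(\boldsymbol\xi))\le C(\deg P+\log\|P\|_1)^{s+1}$ for all nonzero integer polynomials $P$. The case $s=1$ is due to Nesterenko \cite{Nes74}.

\begin{theorem}\label{thm:order}
Let $\mathbf t$ have minimal type. Then, for all direct gains and all $L\ge1$,
\[ c\,\Phi(L)-C\le\Delta(L)\le C\,\Phi(L)\qquad\text{and}\qquad\Phi(L)\ge c\,L^{r/(r+1)}, \]
where the constants may also depend on $\mathbf t$.
\end{theorem}

The next result needs no assumption on $\mathbf t$.

\begin{theorem}\label{thm:bounded}
Let $\mathbf H$ be fully connected.
\begin{enumerate}
\item[(i)] If some $t_l$ is transcendental, then $\limsup_{L\to\infty}\Delta(L)/\sqrt L>0$.
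\item[(ii)] Let $0\le\alpha<1/2$. Then $\Delta(L)=O(L^\alpha)$ if and only if $\mathbb F$ is a number field and there is a $C'$ such that
\begin{equation}\label{eq:dioph}
\Big|g_{ii}-\frac pq\Big|\ge2^{-C'D^{1/(1-\alpha)}}\qquad\text{for all $i$, $D$, and $p,q\in\A_D$ with $q\ne0$.}
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}[Proof of Theorems~\ref{thm:order} and~\ref{thm:bounded}]See Section~\ref{sec:arith}.\end{IEEEproof}

The case $\alpha=0$ lists all channels with $\overline C=\frac K4\log\snr+O(1)$. If the off-diagonal entries of $\mathbf H$ are rational, the gap is bounded if and only if every $h_{ii}$ is irrational and not a Liouville number. For example, the direct gains may be $\sqrt2$, $e$, or $\pi$. In contrast, Condition~$(*)$ makes every $t_l$ transcendental, so no matrix satisfying it has a bounded gap.

The threshold $1/2$ is sharp for every $K$. Take $\mathbf t=(\xi,1,\dots,1)$ with $\xi$ transcendental of minimal type, and all $g_{ii}=\sqrt2$. For $p,q\in\A_D$ with $q\neq0$, the number $2q^2-p^2$ is a nonzero element of $\A_{2D+2}$. This gives $v(\sqrt2-p/q)=O(D^2)$ and $\Phi(L)=O(\sqrt L)$. By Theorem~\ref{thm:order}, $\Delta(L)$ has order exactly $\sqrt L$.

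\section{Preparatory material}\label{sec:prep}

\subsection{Quantized entropy and sum-capacity}

Let $X,Y$ be random vectors in $\mathbb R^n$ with finite second moments. Counting the unit cubes that a cube can meet gives, for $a\ne0$ and $x\in\mathbb R^n$,
\begin{equation}\label{eq:Q1}
|H_u(aX+x)-H_u(X)|\le n(|\log|a||+2),\qquad H_u(X+Y)\le H_u(X)+H_u(Y)+n .
\end{equation}
By conditioning on $Y$, we also get $H_u(X+Y)\ge H_u(X)-2n$ if $X$ and $Y$ are independent.

Let $Z$ be independent of $X$, with i.i.d.\ coordinates that follow the noise distribution or a Gaussian one with variance bounded above and below. Then
\begin{equation}\label{eq:Q2}
h(2^uX+Z)=H_u(X)+O(n).
\end{equation}
Indeed, the left side is at most $H_0(2^uX+Z)\le H_u(X)+H_0(Z)+n$. It also equals $h(Z)+I(X;2^uX+Z)$, which is at least $h(Z)+H_u(X)-H_0(Z)-n$.

For independent finitely valued $X_1,\dots,X_K\in\mathbb R^n$, put $\mathsf P:=\frac1n\sum_j\mathbb E\|X_j\|^2$ and
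\[ J:=\frac1n\sum_{i=1}^K\Big[H_L\Big(\sum_jg_{ij}X_j\Big)-H_L\Big(\sum_{j\ne i}g_{ij}X_j\Big)\Big]. \]

\begin{lemma}\label{lem:cap}
All such inputs satisfy $\overline C\ge J-C(1+\mathsf P)$. For some $n$ there are such inputs with $\mathsf P\le1$ and $\overline C\le J+C$.
\end{lemma}
\begin{IEEEproof}
By Fano's inequality and random coding, $\overline C$ is the supremum of $\frac1n\sum_i[h(Y_i)-h(Y_i|X_i)]$ over all $n$ and all independent finitely valued inputs that meet the power constraint on average. Apply \eqref{eq:Q2} to each term. By \eqref{eq:Q1}, passing between $\mathbf H$ and $\mathbf G$ costs $O(1)$, and rescaling all inputs by a common factor to meet a power constraint costs $O(1+\log(1+\mathsf P))$. Similar reductions appear in \cite{WSV15}.
\end{IEEEproof}

\subsection{Sumset inequalities for differential entropy}

Write $\hb=h/n$ and $\Ib=I/n$. Call a vector in $\mathbb R^n$ \emph{regular} if its second moment and differential entropy are finite. Independent regular $X,Y,Z$ satisfy \cite{KM14}
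\begin{align}
\hb(X+Y)&\ge\hb(X),\label{eq:S1}\\
\hb(X+Y+Z)-\hb(X+Y)&\le\hb(X+Z)-\hb(X),\label{eq:S2}\\
\hb(X-Z)&\le\hb(X-Y)+\hb(Y-Z)-\hb(Y).\label{eq:S3}
\end{align}
Inequality \eqref{eq:S2} is data processing for $Z$. Inequality \eqref{eq:S3} only needs $X-Z$ to be regular and $Y$ to be regular and independent of $(X,Z)$, because
\[ \hb(X-Y)+\hb(Y-Z)\ge\hb(X-Z)+\hb(Y-Z\,|\,X-Z)\ge\hb(X-Z)+\hb(Y). \]
The Ruzsa distance $\rd(X,Y):=\hb(X'-Y')-\frac12\hb(X)-\frac12\hb(Y)$, with $X',Y'$ independent, is symmetric and satisfies $\rd(aX,aY)=\rd(X,Y)$ for $a\neq0$. By \eqref{eq:S1}--\eqref{eq:S3} it is nonnegative, obeys the triangle inequality, and satisfies $\rd(X,-Y)\le3\rd(X,Y)$ \cite{KM14}.

For a fixed regular $W$ and real $a$, define the \emph{cost}
\[ e(a):=\hb(W-aW')-\hb(W)\ge0 . \]
For $a\ne0$ it equals $\rd(W,aW)+\frac12\log|a|$. As in \cite{Tao25}, costs behave well under arithmetic:
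\begin{equation}\label{eq:cost}
e(a+b)\le e(a)+e(b)+e(1),\qquad e(p/q)\le e(p)+e(q)+v(q).
\end{equation}
For the first bound, apply \eqref{eq:S3} to $(X,Y,Z)=(W-aW',W'',bW')$ and then use \eqref{eq:S2}. For the second, apply \eqref{eq:S3} to $(qW,W'',pW')$.

\section{The cornerstones of the proof of Theorem~\ref{thm:main}}\label{sec:corner}

For the converse, we will see that a gap $\Delta$ forces every cross gain to have cost $O(\Delta)$, while every direct gain has cost about $L/2$. We then need to know that costs grow only linearly with the complexity $D$. For achievability we use sets of polynomial values, as in \cite{MGMK14,SB15}. The self-similar inputs of \cite{SB15} are replaced by random linear mixtures, which can be analyzed at a finite SNR and which let us combine constellations of different complexities.

\subsection{Costs grow linearly}

Let $\mathcal T$ be the list $(1,-1,t_1,\dots,t_s)$.

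\begin{proposition}\label{prop:dilate}
Let $W$ be regular and let $\delta_0>0$ satisfy $\sum_{\tau\in\mathcal T}e(-\tau)\le\delta_0$. Then $e(p)\le221\,D\delta_0$ for all $p\in\A_D$.
\end{proposition}

The analogue for finite sets of rationals, with a constant depending on $s$, was proved by interpolation in \cite{Li26}. We need a version for differential entropy, and obtain it from a minimization in the style of Petridis \cite{Pet12} and the fibring inequality of Gowers, Green, Manners, and Tao \cite{GGMT}.

\begin{IEEEproof}
\emph{Step 1: Side information.} For a regular $X$ and a random vector $U$ with $I(X;U)<\infty$, put
\[ \partial(X|U):=\sum_{\tau\in\mathcal T}\big[\hb(X+\tau X'|U,U')-\hb(X|U)\big]\ge0, \]
where $(X',U')$ is an independent copy of $(X,U)$. Let $\Psi(U):=\partial(W|U)+\Ib(W;U)/D$ and $\varepsilon:=(s+3)^{-4D}\delta_0$. A constant $U$ has $\Psi\le\delta_0$. We can therefore fix $U$, jointly distributed with $W$, such that $\Psi(U)\le\min\{\delta_0,\inf\Psi+\varepsilon\}$. In particular,
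\[ \partial(W|U)\le\delta_0,\qquad\Ib(W;U)\le D\delta_0 . \]
A \emph{combination} is a nonempty sum $\sum_la_lW_l$ with $a_l\ne0$, where the $(W_l,U_l)$ are independent copies of $(W,U)$. A star denotes conditioning on all the $U_l$ involved. Inequalities \eqref{eq:S1} and \eqref{eq:S2} remain true with stars.

\emph{Step 2: Adding one term.} Let $Y$ be a combination with side information $V$, independent of $(W,U)$, and let $T=Y+aW$ with $a\neq0$. The chain rule gives
\[ \hb^*(Y)+\hb^*(W)=\hb^*(T)+\hb(W|U,V,T). \]
Apply the same identity to $Y+\tau Y'$ and $W+\tau W'$, and condition its last term further on $(T,T')$:
\[ \hb^*(Y+\tau Y')+\hb^*(W+\tau W')\ge\hb^*(T+\tau T')+\hb(W+\tau W'|U,V,T,U',V',T'). \]
Subtracting and summing over $\tau$ yields
\[ \partial^*(T)-\partial^*(Y)\le\partial(W|U)-\partial(W|U,V,T). \]
Moreover, $\Ib(W;U,V,T)=\Ib(W;U)+\hb^*(T)-\hb^*(Y)$ is finite. Since $\Psi(U,V,T)\ge\Psi(U)-\varepsilon$, we conclude that
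\begin{equation}\label{eq:step}
\partial^*(T)-\partial^*(Y)\le\frac{\hb^*(T)-\hb^*(Y)}D+\varepsilon .
\end{equation}

\emph{Step 3: Iteration.} Let $T_0=W$ and $T_{k+1}=T_k+\sum_{\tau\in\mathcal T}\tau T_k^{(\tau)}$, with independent copies $T_k^{(\tau)}$ of $T_k$. Put $E_k:=\hb^*(T_k)-\hb^*(W)$. The combination $T_k$ is built from $W$ by adding fewer than $(s+3)^k$ terms. So \eqref{eq:S2} and \eqref{eq:step} give, for $k\le4D$,
\[ E_{k+1}-E_k\le\partial^*(T_k)\le2\delta_0+E_k/D . \]
Hence $E_k\le2D\delta_0(1+1/D)^k\le E:=110\,D\delta_0$ for $k\le4D$. By \eqref{eq:S1}, every sub-sum of $T_{4D}$ has $\hb^*\le\hb^*(W)+E$.

\emph{Step 4: From monomials to polynomials.} Let $m$ be plus or minus a monomial in $\mathbf t$ of degree at most $D$. It occurs as a coefficient in $T_{D+1}$, and each further iteration at least doubles its multiplicity. Thus $R_m:=W+m(W_1+\dots+W_{2^D})$ is distributed as a sub-sum of $T_{3D}$. By \eqref{eq:S2}, the entropy increments caused by successive terms $mW_l$ do not increase. For a new copy $W_0$, therefore,
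\[ \Ib^*(W_0;R_m+mW_0)=\hb^*(R_m+mW_0)-\hb^*(R_m)\le2^{-D}E . \]
For $0\ne p\in\A_D$, write $-p=m_1+\dots+m_N$ with signed monomials $m_l$ and $N\le2^D$. Let $R=\sum_lR_{m_l}$ with independent summands. As $T_{4D}$ contains $2^D$ independent copies of $T_{3D}$, we have $\hb^*(R)\le\hb^*(W)+E$. The vectors $R_{m_l}+m_lW_0$ sum to $R-pW_0$ and are independent given $W_0$ and the side information. Hence
\[ \hb^*(R-pW_0)-\hb^*(R)=\Ib^*(W_0;R-pW_0)\le\sum_{l=1}^N\Ib^*(W_0;R_{m_l}+m_lW_0)\le E . \]
By \eqref{eq:S1}, $\hb^*(W-pW_0)\le\hb^*(W)+2E$. Removing the conditioning adds at most $2\Ib(W;U)$ on the left and exactly $\Ib(W;U)$ on the right. So $e(p)\le2E+D\delta_0$.
\end{IEEEproof}

\subsection{Random mixing}

Consider finitely many finitely valued pairs $(Y_k,U_k)$, with $Y_k$ real and $|Y_k|\le C_0$, and rates $\rho_k\ge0$ with sum $\rho>0$. Take $\lfloor\rho_kn\rfloor$ copies of the $k$-th pair, all independent. Stack them into $\mathbf Y\in\mathbb R^m$ and $\mathbf U$. Let $\boldsymbol\Theta$ be an independent $n\times m$ matrix with i.i.d.\ $\mathcal N(0,1/m)$ entries. The following bound adapts Kaufman's averaging proof of the projection theorem \cite{Kau68}.

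\begin{proposition}\label{prop:mix}
For every integer $L\ge1$, and with $C$ depending only on $C_0$,
\[ \liminf_{n\to\infty}\frac1nH_L(\boldsymbol\Theta\mathbf Y|\boldsymbol\Theta,\mathbf U)\ge\min_{u\in\{0,\dots,L\}}\Big\{L-u+\sum_k\rho_kH_u(Y_k|U_k)\Big\}-C(1+\rho). \]
\end{proposition}
\begin{IEEEproof}
Let $N$ be a standard Gaussian vector in $\mathbb R^n$, with density $\phi$. Let $\tilde{\mathbf Y}$ be a conditionally independent copy of $\mathbf Y$ given $\mathbf U$. Write $\tilde{\mathbb E}$ for the average over $\tilde{\mathbf Y}$, and $\zeta=\|\mathbf Y-\tilde{\mathbf Y}\|^2$. Jensen's inequality in $(\boldsymbol\Theta,N)$ gives
\begin{align*}
h(2^L\boldsymbol\Theta\mathbf Y+N|\boldsymbol\Theta,\mathbf U)&=-\mathbb E\log\tilde{\mathbb E}\,\phi\big(2^L\boldsymbol\Theta(\mathbf Y-\tilde{\mathbf Y})+N\big)\\
&\ge-\mathbb E\log\tilde{\mathbb E}\,\big(2\pi(2+4^L\zeta/m)\big)^{-n/2}.
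\end{align*}
Take the largest $u\in\{1,\dots,L\}$ with $4^u\zeta\le m$, or $u=0$ if there is none. Then $4^u\zeta\le Cm$ and $2+4^L\zeta/m\ge4^{L-u-1}$. It follows that
\[ (2+4^L\zeta/m)^{-n/2}\le2^{Cm}\sum_{u=0}^L2^{-(L-u-1)n}\,2^{-4^u\zeta}. \]
With $\chi_u:=-\log\tilde{\mathbb E}\,2^{-4^u\zeta}$, the differential entropy above is therefore at least
\[ \mathbb E\min_u\{(L-u-1)n+\chi_u\}-Cm-\log(L+1). \]
Now $\chi_u$ is a sum of independent bounded terms, one per coordinate, so $\chi_u/n$ converges in mean to a constant.

It remains to bound the mean of the term belonging to $(Y_k,U_k)$. Given $U_k$, let $\pi$ be the distribution of $j=\lfloor2^uY_k\rfloor$. Then
\[ \tilde{\mathbb E}\,2^{-4^u(Y_k-\tilde Y_k)^2}\le\hat\pi(j):=\sum_{l\in\mathbb Z}\pi(j+l)\,2^{-((|l|-1)^+)^2}. \]
Since $\sum_j\hat\pi(j)\le5$, Gibbs' inequality shows that the mean is at least $H_u(Y_k|U_k)-\log5$. Conclude by \eqref{eq:Q2}.
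\end{IEEEproof}

\subsection{Constellations resolved at coarse scales}

Proposition~\ref{prop:mix} calls for entropy at coarse scales, but sets of polynomial values may be clustered. We repair this by revealing the cluster and magnifying it. Put $b:=2K(s+1)$, and fix an integer $\gamma=O(1)$ such that $|x|\le2^{\gamma D-2}$ for all $D$ and all $x\in\A_D$.

\begin{lemma}\label{lem:const}
Let $k,w\ge1$ be integers with $v(q)\le w-\gamma bk$ for all nonzero $q\in\A_{bk}$. There is a finitely valued pair $(S,U)$, with $S\in[0,1)$, such that $\eta:=H(S|U)$ satisfies $\eta\ge k$, and $\eta\le C$ if $k=1$, and the following holds. Let $(S_j,U_j)_{j\le K}$ be independent copies, $\mathbf U=(U_j)_j$, $T_i=\sum_{j\ne i}g_{ij}S_j$, and $Y_i=g_{ii}S_i+T_i$. Then, for all $i$ and all integers $u$:
\begin{enumerate}
\item[(a)] $H_u(S|U)\ge\eta\min\{1,u^+/(2w)\}$.
\item[(b)] $H(T_i|\mathbf U)\le\eta(1+C/k)$.
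\item[(c)] If $\omega$ is an integer such that $\omega\ge u$, or such that $v(g_{ii}-p/q)\le\omega$ for all $p,q\in\A_{bk}$ with $q\ne0$, then
\[ H_u(Y_i|\mathbf U)\ge H_u(S|U)+H_{u-\omega}(S|U)-C . \]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\B_d$ be the set of values at $\mathbf t$ of the polynomials with degree less than $d$ in each variable and coefficients in $\{0,\dots,2^d-1\}$. Put $\ell_d:=\log|\B_d|\ge d$. We have
\[ \sum_{j\ne i}g_{ij}\B_d\subseteq\B_{d+K},\qquad\B_{2Kk}-\B_{2Kk}\subseteq\A_{bk}. \]
Splitting every exponent and every coefficient in two writes $\B_{2d}$ as a sum of $2^{s+1}$ dilates of $\B_d$. Thus $\ell_{2d}\le2^{s+1}\ell_d$ (cf.\ \cite[Lem.~2]{Li26}). By telescoping, some $d\in\{Kk,K(k+1),\dots,K(2k-1)\}$ satisfies
\begin{equation}\label{eq:folner}
\ell_{d+K}\le(1+2^{s+1}/k)\,\ell_d .
\end{equation}

Let $V$ be uniform on $\frac12+2^{-\gamma bk}\B_d\subseteq[0,1)$. The points of this set are $2^{-w}$-separated, so $H_0(V)=0$ and $H_w(V)=\ell_d$. Choose $\lambda\in\{0,\dots,w\}$ to minimize $H_\lambda(V)-\lambda\ell_d/(2w)$, and set
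\[ U:=\lfloor2^\lambda V\rfloor,\qquad S:=2^\lambda V-U . \]
Comparison with $\lambda=0$ gives $H(U)\le\ell_d/2$. Hence $\eta=\ell_d-H(U)\ge\ell_d/2\ge k$. For $k=1$ we have $\eta\le\ell_K\le C$.

(a) For $u\ge0$ we have $H_u(S|U)=H_{\lambda+u}(V)-H_\lambda(V)$. This equals $\eta$ if $\lambda+u\ge w$. Otherwise it is at least $u\ell_d/(2w)$ by the choice of $\lambda$. The case $u<0$ is trivial.

(b) Let $T=\sum_{j\ne i}g_{ij}(S_j+U_j)$, so that $H(T)\le\ell_{d+K}$. Given $\mathbf U$, the variable $T$ lies in an interval of bounded length. Therefore $I(T;\mathbf U)\ge H_0(T)-C\ge H(U)-C$, where the last step uses \eqref{eq:Q1} and independence. By \eqref{eq:folner},
\[ H(T_i|\mathbf U)=H(T)-I(T;\mathbf U)\le\eta+2^{s+1}\ell_d/k+C\le\eta(1+C/k). \]

(c) We have $H_u(Y_i|\mathbf U)=H_u(Y_i|S_i,\mathbf U)+I(S_i;\lfloor2^uY_i\rfloor|\mathbf U)$. The first term is at least $H_u(S|U)-C$. This suffices if $\omega\ge u$, since then $H_{u-\omega}(S|U)=0$. In the other case, fix $\mathbf U$. Two possible values of $(S_i,T_i)$ differ by $2^{\lambda-\gamma bk}(q,-p)$ with $p,q\in\A_{bk}$, and $|g_{ii}q-p|\ge2^{-\omega}|q|$. So $\lfloor2^uY_i\rfloor$ leaves at most two possibilities for $\lfloor2^{u-\omega}S_i\rfloor$. The second term is thus at least $H_{u-\omega}(S|U)-1$.
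\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The lower bound on the gap}\label{ssec:conv}

Put $\delta:=1+\Delta(L)^+$, and take the inputs from the second part of Lemma~\ref{lem:cap}. Let $W_j=2^LX_j+N_j$ with independent standard Gaussian vectors $N_j$. Define
\[ x_j=\hb(W_j),\qquad y_i=\hb\Big(\sum_jg_{ij}W_j\Big),\qquad z_i=\hb\Big(\sum_{j\ne i}g_{ij}W_j\Big),\qquad R_i=y_i-z_i . \]
By \eqref{eq:Q2}, $\sum_iR_i\ge KL/2-\Delta(L)-C$. The power constraint gives $y_i\le L+C$. Also $z_i\ge x_j-C$ for $j\ne i$ by \eqref{eq:S1}, and $R_j\le x_j+C$ by \eqref{eq:Q1} and \eqref{eq:Q2}. Thus, for $i\ne j$,
\[ R_i\le L-z_i+O(1)\le L-x_j+O(1)\le L-R_j+O(1). \]
Summing over all pairs shows that $\Delta(L)\ge-C$, and that each of these steps is tight up to $O(\delta)$. In particular $R_i+R_j=L+O(\delta)$ for all $i\neq j$. Since $K\ge3$, we obtain
\begin{equation}\label{eq:balance}
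x_j=L/2+O(\delta),\qquad z_i=L/2+O(\delta),\qquad y_i=L+O(\delta).
\end{equation}

Let $i,j,k$ be distinct. By \eqref{eq:S1} and \eqref{eq:balance}, $\rd(g_{ij}W_j,-g_{ik}W_k)=O(\delta)$. Hence also $\rd(g_{ij}W_j,g_{ik}W_k)=O(\delta)$. Put $W:=W_1$. The first row of $\mathbf G$, the entries $g_{21}=g_{23}=1$, and the triangle inequality give $\rd(W,W_j)=O(\delta)$ for all $j$. Using $g_{i1}=1$, we then get $\rd(W,g_{ij}W)=O(\delta)$ for all $i\ne j$. So $e(\pm g_{ij})=O(\delta)$ for $i\neq j$. Proposition~\ref{prop:dilate} and \eqref{eq:cost} now yield
\begin{equation}\label{eq:cheap}
e(p/q)\le CD\delta+v(q)\qquad(p,q\in\A_D,\ q\ne0).
\end{equation}

The direct gains, on the other hand, are expensive. By \eqref{eq:S1}, \eqref{eq:S2}, \eqref{eq:balance}, and $\rd(W,W_j)=O(\delta)$,
\[ y_i\le\hb\Big(W'-\sum_jg_{ij}W_j\Big)\le\hb(W)+\sum_j\big[\hb(W'-g_{ij}W_j)-\hb(W)\big]\le\hb(W)+\sum_je(g_{ij})+O(\delta). \]
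Therefore
\begin{equation}\label{eq:dear}
e(g_{ii})\ge L/2-C\delta .
\end{equation}

Finally, let $\epsilon=g_{ii}-p/q$ and $\omega=\min\{L,v(\epsilon)\}$. Data processing and the Gaussian maximum-entropy bound give
\begin{equation}\label{eq:small}
e(\epsilon)\le\hb(N_1-\epsilon W')-\hb(N_1)\le\tfrac12\log\big(1+\epsilon^2(4^L+1)\big)\le L-\omega+1 .
\end{equation}
Insert \eqref{eq:cheap}--\eqref{eq:small} into $e(g_{ii})\le e(p/q)+e(\epsilon)+e(1)$. The result is $\omega-L/2-v(q)\le CD\delta$. Hence $\Phi(L)\le C\delta$, which together with $\Delta(L)\ge-C$ proves the lower bound.

\subsection{The upper bound on the gap}

The sum-capacity is nondecreasing in $L$, and $\Phi,\Lambda$ are $1$-Lipschitz and at least $1$. So we may assume that $L$ is a multiple of $8$. Write $\Phi,\Lambda$ for their values at $L$, and set
\[ w:=L/8,\qquad k_0:=\Big\lfloor\frac L{12b(\Lambda+\gamma)}\Big\rfloor,\qquad D_0:=bk_0 . \]
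If $k_0=0$, then $\Delta(L)\le KL/2\le C\Lambda$ and we are done. Otherwise $3D_0\Lambda<L$, and \eqref{eq:Lambda} gives
\begin{equation}\label{eq:liou}
v(q)\le\Lambda D\qquad(0\ne q\in\A_D,\ D\le3D_0).
\end{equation}
So Lemma~\ref{lem:const} applies to every $k\le k_0$. We mark its objects by the index $k$.

\emph{Step 1: One resonance per user.} Let $p/q\ne p'/q'$ with $p,q,p',q'\in\A_{D_0}$. Applying \eqref{eq:liou} to $pq'-p'q$ gives
\[ v(p/q-p'/q')\le3\Lambda D_0+2\gamma D_0-4\le L/4-4 . \]
Hence, for each $i$, at most one such quotient $\beta_i$ satisfies $v(g_{ii}-\beta_i)>L/4$. If it exists, let $D_i\le D_0$ be least such that $\beta_i$ is a quotient of elements of $\A_{D_i}$, and put
\[ \omega_i:=\lceil\min\{L,v(g_{ii}-\beta_i)\}\rceil,\qquad k_i:=\max\{1,\lceil D_i/b\rceil-1\}. \]
If it does not exist, put $\omega_i:=L/4$ and $k_i:=k_0$. In both cases let
\[ M_i:=\min\{L/2,\ 2(\omega_i-L/2)^+\}, \]
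and let $M_0:=L/2$. When $\beta_i$ exists, \eqref{eq:Phi} and \eqref{eq:liou} give $\omega_i-L/2\le D_i(\Phi+\Lambda)$, and $k_i\ge D_i/(2b)$. Consequently,
\begin{equation}\label{eq:budget}
M_i/k_i\le C(\Phi+\Lambda),\qquad i=0,\dots,K .
\end{equation}

For $0\le u\le L$, the inequality in Lemma~\ref{lem:const}(c) holds at receiver $i$ with $\omega=\omega_i$ for all $k\le k_0$. For $k\le k_i$ it even holds with $\omega=L/4$. Indeed, if $\beta_i$ exists, then either $bk<D_i$, so that $\beta_i$ is not a quotient from $\A_{bk}$, or $k=1$, in which case $\eta_1\le C$ is absorbed in the constant.

\emph{Step 2: Allocation of rate.} Define $\mu_1,\dots,\mu_{k_0}\ge0$ by
\[ \mu_1+\dots+\mu_k=\max\big(\{0\}\cup\{M_i:0\le i\le K,\ k_i\le k\}\big). \]
Then $\sum_k\mu_k=L/2$ and $\sum_{k\le k_i}\mu_k\ge M_i$. By \eqref{eq:budget},
\[ E:=1+\sum_k\frac{\mu_k}k\le1+\sum_{i=0}^K\frac{M_i}{k_i}\le C(\Phi+\Lambda). \]
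Put $\rho_k:=\mu_k/\eta_k$, so that $\sum_k\rho_k\le E$.

Let $\psi(u):=\min\{1,4u^+/L\}$. Lemma~\ref{lem:const}(a) and Step~1 show that, for integers $0\le u\le L$,
\[ \sum_k\rho_kH_u(Y_i^{(k)}|\mathbf U^{(k)})\ge f_i(u)-CE, \]
where
\[ f_i(u):=\frac L2\,\psi(u)+M_i\,\psi\Big(u-\frac L4\Big)+\Big(\frac L2-M_i\Big)\psi(u-\omega_i). \]
Here we used $\psi(u-L/4)\ge\psi(u-\omega_i)$.

We claim that $f_i(u)\ge u$ on $[0,L]$. For $u\le L/2$ the first term suffices. For $u\ge L/2$ the first two terms sum to $L/2+M_i$, which settles the case $M_i=L/2$. Otherwise $\omega_i<3L/4$. Put $u_0=\max\{L/2,\omega_i\}$. Since $L/2+M_i\ge u_0$, the claim holds for $u\le u_0$. On $[u_0,L]$ the function $f_i$ is concave and $f_i(L)=L$, so it holds there too.

\emph{Step 3: The inputs.} Transmitter $j$ stacks $\lfloor\rho_kn\rfloor$ independent copies of $S^{(k)}$, for each $k$, into $\mathbf S_j\in[0,1)^m$ and sends $X_j=\boldsymbol\Theta\mathbf S_j$. The Gaussian matrix $\boldsymbol\Theta$ is the same for all users. Let $\mathbf U$ collect all the side information. Given $(\boldsymbol\Theta,\mathbf U)$, the inputs are independent and finitely valued, and $\mathbb E\,\mathsf P\le K$.

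Since $\sum_jg_{ij}X_j=\boldsymbol\Theta\sum_jg_{ij}\mathbf S_j$, Proposition~\ref{prop:mix} and Step~2 give
\[ \liminf_{n\to\infty}\frac1nH_L\Big(\sum_jg_{ij}X_j\,\Big|\,\boldsymbol\Theta,\mathbf U\Big)\ge L-CE . \]
Lemma~\ref{lem:const}(b) gives
\[ \frac1nH_L\Big(\sum_{j\ne i}g_{ij}X_j\,\Big|\,\boldsymbol\Theta,\mathbf U\Big)\le\sum_k\mu_k\Big(1+\frac Ck\Big)\le\frac L2+CE . \]
Apply the first part of Lemma~\ref{lem:cap} to each realization of $(\boldsymbol\Theta,\mathbf U)$ and average. This yields $\overline C\ge KL/2-CE$ and completes the proof.\hfill$\blacksquare$

\section{The order of the gap}\label{sec:arith}

In this section constants may depend on $\mathbf t$. We first show that small values of polynomials in the cross gains produce good approximations to \emph{every} direct gain.

\begin{lemma}\label{lem:dense}
Fix a power of two $x_0\geqslant1$. Suppose that for each power of two $x\in[x_0,L]$ there are $D$ and $z\in\A_D$ with $0<v(z)\le x$, and write $\kappa(x):=xD/v(z)$. Then, with $c$ depending also on $x_0$,
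\[ \Phi(L)\ge\frac{cL}{\log(2L)+\sum_x\kappa(x)} . \]
\end{lemma}
\begin{IEEEproof}
The power $z_x:=z^{\lfloor x/v(z)\rfloor}$ has $x/2\le v(z_x)\le x$ and lies in $\A_{\lfloor\kappa(x)\rfloor}$. Given an integer $y\in[0,L]$, repeatedly subtract $v(z_x)$ from it, where $x$ is the largest power of two not exceeding the remainder, until the remainder is less than $x_0$. Each $z_x$ is used at most twice. The product $u_y$ of the elements used satisfies $2^{-y}\le|u_y|\le2^{x_0-y}$.

Now expand $g_{11}$ greedily in $u_0=1,u_1,\dots,u_{\lfloor L\rfloor}$ with integer digits. After step $y$ the remainder is at most $|u_y|$ in absolute value, so all digits are bounded. We obtain $p\in\A_D$ with $D=O(\log(2L)+\sum_x\kappa(x))$ and $v(g_{11}-p)\ge L-x_0-1$. Use this $p$ and $q=1$ in \eqref{eq:Phi}.
\end{IEEEproof}

Small values come from the pigeonhole principle. Fix $r\ge1$ algebraically independent coordinates of $\mathbf t$. The polynomials in them with degree less than $d$ in each variable and coefficients in $\{0,\dots,2^d-1\}$ take $2^{d^{r+1}}$ distinct values in an interval of length $2^{O(d)}$. Hence, for large $d$, there is a difference $P_d\neq0$ of two of them with
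\begin{equation}\label{eq:dirichlet}
P_d(\mathbf t)\in\A_{(r+1)d},\qquad d^{r+1}/2\le v(P_d(\mathbf t))<\infty .
\end{equation}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:order}]
Minimal type gives
\[ \Lambda(L)\le1+\sup_D\frac{\min\{L,C_{\mathbf t}D^{r+1}\}}D\le CL^{r/(r+1)}. \]
By Theorem~\ref{thm:main} it suffices to show that $\Phi(L)\ge cL^{r/(r+1)}$. This is trivial for $r=0$. For $r\ge1$ and large $x$, take $z=P_d(\mathbf t)$ with $d=\lfloor c'x^{1/(r+1)}\rfloor$. If $c'$ is small enough, minimal type ensures $v(z)\le x$. By \eqref{eq:dirichlet}, $\kappa(x)=O(x^{1/(r+1)})$. Summing over the powers of two and applying Lemma~\ref{lem:dense} finishes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:bounded}]
(i) Let $\xi$ be a transcendental coordinate of $\mathbf t$. Without minimal type, $P_d(\xi)$ may be too small for Lemma~\ref{lem:dense}. We deal with this by passing to irreducible factors and using resultants, following Gelfond's method \cite{Gel60}.

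For a nonzero $P\in\mathbb Z[x]$ with Mahler measure $M(P)$, put
\[ \sigma(P):=\deg P+\log M(P),\qquad v(P):=v(P(\xi)). \]
Both are additive under products. For nonconstant $P$ let $\eff(P):=v(P)/\sigma(P)$. Recall that $M(P)\le\|P\|_1\le2^{\sigma(P)}$. Therefore only finitely many $P$ have $\sigma(P)$ below a given bound, and any $P$ with $0<v(P)\le x$ can be used in Lemma~\ref{lem:dense} with $\kappa(x)\le2x/\eff(P)$. The polynomials $P_d$ from \eqref{eq:dirichlet}, formed with $r=1$ and the coordinate $\xi$, satisfy $\sigma(P_d)\le3d$ and $\eff(P_d)\ge d/6$.

Let $P,Q$ be coprime and nonconstant, of degrees $k,l$. Their resultant is a nonzero integer. Column operations turn the last column of the Sylvester matrix into one with entries $\xi^jP(\xi)$ and $\xi^jQ(\xi)$. Expanding along it gives
\[ 1\le(k+l)\max\{1,|\xi|\}^{k+l}\,\|P\|_1^l\,\|Q\|_1^k\,\max\{|P(\xi)|,|Q(\xi)|\}. \]
So there is a constant $C_1\ge1$ with
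\begin{equation}\label{eq:res}
\min\{v(P),v(Q)\}\le C_1\sigma(P)\sigma(Q).
\end{equation}
Call a nonconstant irreducible $f\in\mathbb Z[x]$, taken up to sign, \emph{strong} if $v(f)\ge2C_1\sigma(f)^2$. If $f\ne\tilde f$ are strong and $v(f)\le v(\tilde f)$, then \eqref{eq:res} gives $\eff(f)\le C_1\sigma(\tilde f)\le\eff(\tilde f)/2$. Thus the values of $\eff$ at distinct strong polynomials differ by a factor of at least $2$.

Let $x$ be a large power of two and $d=\lfloor\sqrt{x/(18C_1)}\rfloor$. If $v(P_d)\le x$, we can take $\kappa(x)=O(\sqrt x)$. Otherwise, by additivity, $P_d$ has a nonconstant irreducible factor $f$ with $\eff(f)\ge x/(3d)$. If $v(f)\le x$, we can again take $\kappa(x)=O(\sqrt x)$. In the remaining case we call $x$ \emph{exceptional}. Then
\[ v(f)>x\ge18C_1d^2\ge2C_1\sigma(f)^2, \]
so $f$ is strong. Also, $\sigma(f)$ is large when $x$ is, because $v(f)>x$. Let $d'=\lfloor\sigma(f)/4\rfloor$. Since $\sigma(P_{d'})<\sigma(f)$, the polynomial $P_{d'}$ is coprime to $f$. By \eqref{eq:res}, $v(P_{d'})\le C_1\sigma(f)^2\le x$. Using $P_{d'}$, we can take $\kappa(x)=O(x/\sigma(f))$.

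The exceptional $x$ attached to a given $f$ are powers of two below $v(f)$, so their $\kappa(x)$ sum to $O(\eff(f))$. As the values of $\eff$ are geometrically spaced,
\[ \sum_{x\le L}\kappa(x)=O\big(\sqrt L+\max\eff(f)\big), \]
where the maximum is over the strong $f$ attached to exceptional $x\le L$. If there are finitely many strong polynomials, this is $O(\sqrt L)$ for all $L$. Otherwise take $L=\sigma(f_*)^2$ with $f_*$ strong; such $L$ can be arbitrarily large. Each $f$ in the maximum has $\sigma(f)<\sigma(f_*)$, so $C_1\sigma(f)\sigma(f_*)<v(f_*)$. Then \eqref{eq:res} forces $\eff(f)\le C_1\sqrt L$. In both cases Lemma~\ref{lem:dense} gives $\Phi(L)\ge c\sqrt L$ for arbitrarily large $L$, and Theorem~\ref{thm:main} proves (i).

(ii) Suppose that $\Delta(L)=O(L^\alpha)$. By (i), $\mathbb F$ is a number field, so $v(q)\le CD$ for nonzero $q\in\A_D$. By Theorem~\ref{thm:main}, $\Phi(L)=O(L^\alpha)$. For any $L$ with $1\le L\le v(g_{ii}-p/q)$, definition \eqref{eq:Phi} gives $L/2\le D\Phi(L)+CD=O(DL^\alpha)$. Hence $L=O(D^{1/(1-\alpha)})$, which is \eqref{eq:dioph}.

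Conversely, if $\mathbb F$ is a number field, then $\Lambda$ is bounded. If \eqref{eq:dioph} holds as well, then
\[ \Phi(L)\le1+\sup_D\frac{\min\{L,C'D^{1/(1-\alpha)}\}}D\le1+(C')^{1-\alpha}L^\alpha . \]
Theorem~\ref{thm:main} now gives $\Delta(L)=O(L^\alpha)$.
\end{IEEEproof}

\section{The term $\Lambda$ cannot always be dropped}\label{sec:not}

The bound $\Delta\le C\Phi$ of Theorem~\ref{thm:order} holds for almost all cross gains. We finally show that it fails on a set that is large in the sense of Baire category, even if $C$ may depend on the channel. We identify normalized matrices with points of $(\mathbb R\setminus\{0\})^{s+K}$ and take $\mathbf H=\mathbf G$.

\begin{proposition}
For every $K\ge3$, the normalized matrices with $\limsup_{L\to\infty}\Delta(L)/\Phi(L)=\infty$ contain a countable intersection of dense open sets.
\end{proposition}
\begin{IEEEproof}
Fix a rational normalized matrix $\mathbf G^0$, on which constants may depend. For a large integer $a$, put $z=2^{-a}$ and $L=2a$. Obtain $\mathbf G^a$ from $\mathbf G^0$ by adding $z$ to $t_1$ and $\sqrt2\,z$ to each diagonal entry.

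First, $\Phi(2a)=o(a)$ for $\mathbf G^a$. Indeed, fix integer polynomials $P,Q$ such that $Q(\mathbf t)$ does not vanish identically in $z$. Then $g_{ii}-P(\mathbf t)/Q(\mathbf t)$ is $\sqrt2\,z$ plus an element of $\mathbb Q(z)$. In its Laurent expansion the coefficient of $z$ is irrational, hence nonzero. So $v(g_{ii}-P(\mathbf t)/Q(\mathbf t))\le a+O(1)$, and this pair contributes $O(1)$ to \eqref{eq:Phi}. Finitely many pairs have $D\le D_1$, and all others contribute at most $a/D_1$.

Second, $\Delta(2a)\ge ca-C$ for $\mathbf G^a$. We use the notation of Section~\ref{ssec:conv}, with $X=X_1$. Both $z=t_1-t_1^0$ and $g_{11}^0$ have the form $p/q$ with $p,q\in\A_D$, for a fixed $D$ and a fixed integer $q$. By \eqref{eq:cheap}, both have cost $O(\delta)$. So \eqref{eq:cost} and \eqref{eq:dear} give $e(\sqrt2z)\ge a-O(\delta)$. The first inequality in \eqref{eq:small}, with \eqref{eq:Q1} and \eqref{eq:Q2}, gives $e(\sqrt2z)\le H_a(X)/n+O(1)$. Hence
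\[ H_a(X)/n\ge a-O(\delta). \]
Let $Y=\lfloor4^aX-2^aX'\rfloor$. Then $H(Y|X)\ge H_a(X)-O(n)$. Moreover, $Y$ and $\lfloor X'\rfloor$ leave at most $3^n$ possibilities for $\lfloor2^aX\rfloor$, and $H_0(X')=O(n)$ by the power constraint. So also $I(X;Y)\ge H_a(X)-O(n)$. By \eqref{eq:balance} and \eqref{eq:Q2},
\[ a+O(\delta)=\hb(W)+e(z)=\frac{H(Y)}n+O(1)\ge2a-O(\delta). \]
Thus $\delta\ge ca$, as claimed.

Both estimates persist near $\mathbf G^a$. Changing the entries by at most $2^{-L}$ changes $\Delta(L)$ by $O(1)$, by Lemma~\ref{lem:cap} and \eqref{eq:Q1}. For fixed $L$, $\Phi(L)$ is continuous in $\mathbf G$. This is because each pair $(P,Q)$ contributes a continuous function, which vanishes where $|Q(\mathbf t)|\le2^{-L/2}$ and is at most $L/(2D)$.

Since $\mathbf G^a\to\mathbf G^0$ and rational matrices are dense, for every integer $N$ the matrices with $\Delta(L)>N\Phi(L)$ for some $L\ge N$ contain a dense open set. Intersecting over $N$ proves the proposition.
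\end{IEEEproof}

A formula for the order of the gap that covers all cross gains would therefore have to account for obstructions beyond \eqref{eq:Phi}, such as the one just exhibited. We do not have such a formula.

\end{document}
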